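# Wheeler–DeWitt equation and Feynman diagrams: all orders and symmetric backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinsky and Kiefer expanded the constraints of canonical quantum gravity to first order in $m_P^{-2}$ and expressed the result by Feynman diagrams. We construct the diagrams of every order and prove that their sum solves all constraints at both boundaries and is gauge independent. We also show that the graviton propagator used at first order does not exist on closed backgrounds with Killing vectors, and we supply a replacement. For a compact group of spatial isometries the resulting expansion is uniform through the symmetric metrics and reduces to the ordinary one away from them. It shows that the linearization stability conditions are sufficient to all orders, and it gives the effective matter Hamiltonian on these backgrounds. The proofs hold for finitely many degrees of freedom and anomaly-free constraint operators.

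## 1. Introduction

Quantum gravitational corrections to ordinary physics can be computed in two ways. One may expand the constraints of the canonical theory in inverse powers of the Planck mass, or one may sum the Feynman diagrams of a gauge-fixed covariant action. The first method addresses the quantum state directly. The second is the one in which a covariant regularization can be formulated. It is therefore important to know whether they agree.

The canonical expansion goes back to DeWitt [1], and its first correction to the matter Schrödinger equation was found by Kiefer and Singh [2]. Barvinsky and Kiefer [3] obtained all corrections of order $m_P^{-2}$ for the full set of constraints, in terms of a graviton propagator with the boundary conditions of [4]. Higher orders and unitarity have since been studied in models with a single constraint [5, 6].

On the covariant side there are formal arguments that the path integral solves the constraints [4, 7], as well as operator versions based on the BRST charge [8–11]. A check on the diagrams themselves was made by Barvinsky [12] at one loop. He pointed out that the formal argument depends on the skeletonization of the integral. An all-order theorem is known for unconstrained quantum mechanics [13]. For constrained systems, Cattaneo, Mnev and Wernli [14] identified the tree diagrams with the Hamilton–Jacobi action and solved several examples exactly.

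The correspondence established in [3] is thus limited in two respects. It stops at the first correction. Moreover, it needs linearly independent gauge generators, which excludes the symmetric backgrounds of cosmology. The decomposition of the back reaction on such backgrounds was left open in [3], and we shall see that the propagator itself fails there. At the linearized level, symmetric backgrounds impose the linearization stability conditions: states must be invariant under the isometries [15–17]. That such states extend to the full theory is stated as an expectation for de Sitter space in [18]; see also [11]. Residual isometries have been treated to all loops for the norm of the no-boundary state [19].

We remove both limitations. The results are the following.

1. An explicit diagram series solves all constraints, with structure functions, to all orders and independently of the gauge. Its first correction reproduces the effective Hamiltonian of [3].
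2. On a background with $k$ Killing vectors, modified boundary conditions give finite diagrams, whose sum is a BRST cocycle of ghost number $k$.
3. If the Killing vectors generate a compact group of spatial isometries, the group average of this cocycle solves the constraints uniformly near the symmetric metrics. Away from them it reproduces the series of item 1 to all orders.
4. In that case the linearization stability conditions are sufficient to all orders, and the effective Hamiltonian and its back reaction term extend to the singlet states.

The gauge fixing and the algebraic BRST argument are those of [8–10]. The expansion about a classical trajectory follows Hepp [20]. Our treatment of zero modes adapts collective coordinates [21] and the antighost insertions of string perturbation theory, and an integral over a gauge group also appears in the Lie algebra examples of [14].

Section 2 fixes the assumptions, and Section 3 treats the zero modes. The diagrams are defined in Section 4 and shown to solve the constraints in Section 5. Section 6 compares them with the ordinary expansion. Sections 7 and 8 deal with linearization stability and back reaction, and Section 9 lists what remains open. Three longer calculations are given in appendices.

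## 2. Quantum constraints and relativistic gauges

We use the condensed notation of [3] and put $\epsilon=\kappa^2=m_P^{-2}$. The gravitational variables are $q^i,p_i$, with $i=1,\dots,n$. The constraints $H_\mu(q,p)$, with $\mu=1,\dots,m$, are at most quadratic in $p$ and satisfy $\{H_\mu,H_\nu\}=U^\lambda_{\mu\nu}(q)H_\lambda$. We write $\nabla^i_\mu=\partial H_\mu/\partial p_i$. With $\hat p=-i\epsilon\,\partial/\partial q$, the quantum constraints are

$$
\hat T_\mu={\rm Op}\Big[\epsilon^{-1}H_\mu+\hat H^{\rm mat}_\mu(q)+\tfrac i2U^\nu_{\mu\nu}+\epsilon W_\mu(q)\Big]. \tag{2.1}
$$

Here Op denotes Weyl ordering, and the real functions $W_\mu$ allow for other orderings. The covariant ordering of [3] has this form.

Introduce anticommuting ghosts $c^\mu$ and $b_\mu=\partial/\partial c^\mu$, and set

$$
\Omega_0=c^\mu\hat T_\mu-\tfrac i2c^\mu c^\nu U^\lambda_{\mu\nu}b_\lambda,\qquad
L_\mu\equiv\{\Omega_0,b_\mu\}=\hat T_\mu-iU^\lambda_{\mu\nu}c^\nu b_\lambda . \tag{2.2}
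$$

Two assumptions are made throughout.

* The numbers $n,m$ are finite, all coefficients are smooth, and the matter operators are bounded. Matter is treated exactly, without an expansion in $\hbar$.
* $\Omega_0^2=0$, both with and without matter. This is the closure relation $[\hat T_\mu,\hat T_\nu]=iU^\lambda_{\mu\nu}\hat T_\lambda$ of [3], together with the operator Jacobi identity for $U$, as assumed in [10].

Thus, as in [3, 12], ultraviolet divergences and anomalies are not addressed.

We parametrize the lapse and shift functions by variables $y^\mu$, so that $N^\mu=N^\mu(t,q,y)$ with $\det\partial N/\partial y\ne0$. We consider the relativistic gauges

$$
\chi^\mu=\dot y^\mu-X^\mu(t,q,y)=0 . \tag{2.3}
$$

The De Donder gauge is included, with $y^\mu=\sqrt{-g}\,g^{0\mu}$.

Let $\hat\pi_\mu=-i\epsilon\,\partial/\partial y^\mu$, and let $\eta^\mu$ be further ghosts with $\bar c_\mu=\partial/\partial\eta^\mu$. Following [8], define

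$$
\Omega=\Omega_0+\epsilon^{-1}\eta^\mu\hat\pi_\mu,\qquad
\Phi=N^\mu b_\mu+\bar c_\mu\big(X^\mu+\tfrac12\sigma^{\mu\nu}\hat\pi_\nu\big),\qquad
\mathcal H=\{\Omega,\Phi\}, \tag{2.4}
$$

where $\sigma^{\mu\nu}(t)$ is a symmetric matrix. Then $\Omega^2=0$ and $[\Omega,\mathcal H]=0$. Working out the anticommutator gives

$$
\mathcal H={\rm Op}\Big[\epsilon^{-1}h+N^\mu\hat H_\mu^{\rm mat}-i\big((\mathsf A\psi)\cdot\partial_\psi-\tfrac12{\rm tr}\,\mathsf A\big)+\epsilon W\Big], \tag{2.5}
$$

$$
h=N^\mu H_\mu+\pi_\mu X^\mu+\tfrac12\sigma^{\mu\nu}\pi_\mu\pi_\nu,\qquad
W=N^\mu W_\mu-\frac18\frac{\partial^2H_\mu}{\partial p_i\partial p_j}\frac{\partial^2N^\mu}{\partial q^i\partial q^j}.
$$

Here $\psi=(c,\eta)$, and the matrix $\mathsf A$ is defined by writing the following ghost equations as $\dot\psi=\mathsf A\psi$:

$$
\dot c^\lambda-U^\lambda_{\mu\nu}N^\mu c^\nu=\delta_\psi N^\lambda,\qquad
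\dot\eta^\lambda=\delta_\psi X^\lambda,\qquad
\delta_\psi=c^\nu\nabla_\nu^i\frac{\partial}{\partial q^i}+\eta^\nu\frac\partial{\partial y^\nu}. \tag{2.6}
$$

They say that the gauge transformation with parameter $c$ has $\delta y=\eta$ and preserves (2.3). Eliminating $\eta$ gives the Faddeev–Popov equation.

Let $z=(q,y;p,\pi)$ follow the Hamiltonian flow of $h$. For every numerical solution $\psi$ of (2.6), direct differentiation gives

$$
\frac d{dt}\big(c^\mu H_\mu+\eta^\mu\pi_\mu\big)=0 . \tag{2.7}
$$

Trajectories with $H=\pi=0$ are the solutions of the Einstein equations in the gauge (2.3). We call them extremals. On an extremal, each solution of (2.6) gives a solution of the linearized equations,

$$
\delta q=c^\mu\{q,H_\mu\},\quad \delta p=c^\mu\{p,H_\mu\},\quad \delta y=\eta,\quad \delta\pi=0 . \tag{2.8}
$$

## 3. Linear boundary value problem

If $\sigma$ is invertible, eliminating $p$ and $\pi$ turns the action $\int(p\dot q+\pi\dot y-h)\,dt$ into $S[g]+\frac12\int\chi\sigma^{-1}\chi\,dt$, where $g^a=(q,y)$. Its Hessian on an extremal is the operator $F_{ab}$ of [3]. Since $\chi=\sigma\pi$, the boundary conditions of [3] for the propagator $D^{ab}$ read

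$$
\delta q(t_\pm)=0,\qquad \delta\pi(t_\pm)=0 . \tag{3.1}
$$

Fix an extremal $\bar z(t)$ and put

$$
\mathfrak k=\{\xi:\ \nabla^i_\mu\xi^\mu=0\ \text{at }t_+\},\qquad k=\dim\mathfrak k .
$$

Every Killing vector of a spatially closed background lies in $\mathfrak k$. Let $\mathcal Z$ be the space of solutions of (2.6) with $c(t_-)=0$ and $c(t_+)\in\mathfrak k$. The first condition leaves $m$ parameters and the second imposes $m-k$ equations, so $\dim\mathcal Z\geq k$.

For $0\neq\psi\in\mathcal Z$, the variation (2.8) satisfies (3.1). It is nonzero because $\eta(t_-)\ne0$. Therefore *for $k>0$ the operator $F_{ab}$ has zero modes, and the propagator of [3] does not exist.* This affects all the diagrams of [3], including Eq. (8.6) there, which was expected to hold on every background.

To construct a replacement we assume three properties of the extremal.

* **(a)** The elements of $\mathfrak k$ are Killing vectors: $\xi^\mu dH_\mu=0$ at $t_+$.
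* **(b)** Equations (2.6) have no nonzero solution with $c(t_\pm)=0$.
* **(c)** Every solution of the linearized Einstein equations with $\delta q(t_\pm)=0$ is a gauge transformation whose parameter vanishes at $t_-$.

Condition (c) excludes physical conjugate points. For $k=0$, condition (a) is empty, and (b), (c) are the nondegeneracy conditions used in [3]. By (b), $\dim\mathcal Z=k$.

The map $\psi\mapsto\eta(t_+)$ is injective on $\mathcal Z$. Indeed, if $\eta(t_+)=0$, then (2.8) vanishes at $t_+$ by (a), and hence at all times. So $\eta(t_-)=0$ and $\psi=0$.

We can therefore split the index $\mu$ into $A=1,\dots,k$ and $\alpha=k+1,\dots,m$ as follows. Choose the basis of constraints so that the directions $A$ span $\mathfrak k$. Make an affine change of $y$ so that $\bar y^A(t_+)=0$ and $\psi\mapsto\eta^A(t_+)$ is an isomorphism from $\mathcal Z$ to $\mathbb R^k$. The new boundary conditions are

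$$
\begin{aligned}
&t_-:\quad q=q_-,\quad \pi=0, &&c=0,\\
&t_+:\quad q=q_+,\quad \pi_\alpha=0,\quad y^A=0,\qquad &&c^\alpha=0,\quad \eta^A=0 .
\end{aligned} \tag{3.2}
$$

*Both linear problems defined by (3.2) are nondegenerate.* For the ghosts this is immediate, since a solution lies in $\mathcal Z$ and has $\eta^A(t_+)=0$.

For the graviton, take a linearized solution with $\delta\pi(t_-)=0$ and $\delta\pi_\alpha(t_+)=0$, and with arbitrary $\delta q(t_\pm)$. By (2.7), for every ghost solution with $c(t_-)=0$,

$$
\big(c^\mu\delta H_\mu+\eta^\mu\delta\pi_\mu\big)(t_+)=0 . \tag{3.3}
$$

For $\psi\in\mathcal Z$ the first term vanishes by (a), which gives $\delta\pi_A(t_+)=0$. By (b), $c(t_+)$ is arbitrary, so $\delta H(t_+)=0$ as well. Equation (2.7) then gives $\delta H=\delta\pi=0$ at all times. The variation therefore solves the linearized Einstein equations and the linearized gauge conditions. If $\delta q(t_\pm)=0$, it is of the form (2.8) with $\psi\in\mathcal Z$, by (c). The condition $\delta y^A(t_+)=0$ now forces it to vanish.

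By the implicit function theorem, (3.2) determines a trajectory for all $q_\pm$ near $\bar q_\pm$. Let $S(q_+,q_-)$ be its action. The argument just given shows that the quadratic part $S^{(2)}$ of $S$ at $(\bar q_+,\bar q_-)$ is the Hamilton–Jacobi function of linearized gravity. We shall need that its mixed block satisfies

$$
\ker S_{-+}=V\equiv{\rm im}\,\nabla(t_+). \tag{3.4}
$$

To see this, note that a solution with $\delta q(t_-)=\delta p(t_-)=0$ is determined by $\delta N(t)$. It therefore equals the gauge transformation with the same $\delta N$ and with $c(t_-)=0$, so $\delta q(t_+)\in V$. Conversely, each $\delta q(t_+)\in V$ is produced by a ghost solution with $c(t_-)=0$ and $\eta^A(t_+)=0$, and this solution has $\delta p(t_-)=0$.

## 4. Feynman diagrams

Denote the boundary variables in (3.2) by $u_-=(q,\pi)$ and $u_+=(q,y^A,\pi_\alpha)$, and their canonical conjugates by $v_\pm$. We let $u_\pm$ vary freely near their background values. Each pair determines a trajectory $z(t)$, whose action $\mathcal S(u_+,u_-)$ obeys $d\mathcal S=v_+du_+-v_-du_-$.

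Let $\hat\zeta^I$ be canonical operators with unit commutators. Given an operator $F$, substitute $z+\kappa\hat\zeta$ in its Weyl symbol, expand in $\kappa$ and Weyl order. Call the result $F_z$. The map $F\mapsto F_z$ preserves products, because the Moyal product is local and translation invariant. The fluctuation Hamiltonian

$$
\mathcal H^z(t)=\mathcal H_{z(t)}-\epsilon^{-1}h-\kappa^{-1}\partial_Ih\,\hat\zeta^I \tag{4.1}
$$

contains no negative powers of $\kappa$. Its leading term is a quadratic form in $\hat\zeta$ plus matter and ghost operators. Let $\mathbb U=\mathbb U(t_+,t_-)$ be its evolution operator, defined by the Dyson series in $\kappa$.

Consider the kernel $\mathbb U(\xi_+,\xi_-)$ in the representations where the $u_\pm$ components of $\hat\zeta$ are diagonal. The linear problem is nondegenerate, so the quadratic evolution has a smooth Gaussian kernel with the Van Vleck prefactor [22]. Every higher order is this Gaussian times a polynomial. For such a series $\mathbb V$ we write

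$$
[\![\mathbb V]\!]=e^{i\mathcal S/\epsilon}\,\mathbb V(0,0),\qquad\text{and}\qquad \mathbb K(u_+,u_-)=[\![\mathbb U]\!]. \tag{4.2}
$$

By parity only integer powers of $\epsilon$ occur in $\mathbb K$.

It remains to impose (3.2). Let $\iota$ denote the operation of setting $\pi_-=0$ and acting on the ghost state $c^1\cdots c^m$. Let $\lambda$ denote setting $y^A=\pi_\alpha=\eta^A=0$ at $t_+$ and taking the coefficient of $\eta^{k+1}\cdots\eta^m$, written on the right. We define

$$
\Xi=\lambda\,\mathbb K\,\iota,\qquad \tilde K=\mathsf b\,\Xi,\qquad \mathsf b=b_k\cdots b_1 . \tag{4.3}
$$

The Hamiltonian (2.5) conserves the total degree in $(c,\eta)$. Hence $\Xi$ has degree $k$ in $c$, and $\tilde K(q_+,q_-)$ is an operator on the matter space alone.

The ghost part of (2.5) can be solved along any path $z(t)$. If $\mathsf M$ is the evolution matrix of (2.6), a ghost state evolves as $f(\psi)\mapsto(\det\mathsf M)^{1/2}f(\mathsf M^{-1}\psi)$. Jacobi's identity for complementary minors then gives the matrix element needed in $\tilde K$:

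$$
\Delta[z]=\pm\frac{\det\mathsf B}{(\det\mathsf M)^{1/2}},\qquad
\mathsf B:\ \eta(t_-)\mapsto(c^\alpha,\eta^A)(t_+)\ \text{ for }c(t_-)=0 . \tag{4.4}
$$

This is the Faddeev–Popov determinant for (3.2). It is nonzero by Section 3, and the functional derivatives of $\ln\Delta$ are closed ghost loops.

Wick's theorem now gives, up to a constant factor,

$$
\tilde K=|\det\mathcal S_{u_+u_-}|^{1/2}\,e^{iS/\epsilon}\,
\exp\Big(\frac{i\epsilon}2\,\mathbb D^{IJ}\frac{\delta}{\delta z^I}\frac\delta{\delta z^J}\Big)
\Big\{e^{-i\int(\epsilon^{-1}h_{\rm int}+\epsilon W)dt}\,\Delta[z]\,\hat U_0[z]\Big\}, \tag{4.5}
$$

evaluated on the trajectory. The ingredients are these.

* $\hat U_0={\rm T}\exp(-i\int N^\mu\hat H^{\rm mat}_\mu dt)$ is the matter evolution operator.
* $h_{\rm int}$ is the part of the Taylor series of $h$ about the trajectory beyond second order.
* $\mathbb D^{IJ}(t,t')$ is the inverse Hessian of the first-order action, with the linearized conditions (3.2). Contracted indices include time integration. At coinciding times Weyl ordering prescribes the mean of the two limits.

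On an extremal, the $(q,y)$ block $D^{ab}$ of $\mathbb D$ inverts $F_{ab}$. For $k=0$ it is the graviton propagator of [3].

A graph with $E$ graviton lines, $V_h$ vertices from $h$ and $V_W$ vertices from $W$ has order $\epsilon^{E-V_h+V_W}$. The vertices from $h$ are at least trivalent, so each order contains finitely many graphs. Each graph is a finite integral, because the propagators are bounded and piecewise smooth. Thus

$$
\tilde K=P\,e^{iS/\epsilon}\,\hat U,\qquad P=|\det\mathcal S_{u_+u_-}|^{1/2}\Delta,\qquad \hat U=\sum_{l\ge0}\epsilon^l\hat U_l, \tag{4.6}
$$

with coefficients that are smooth near $(\bar q_+,\bar q_-)$, also for $k>0$.

For example, define the stress tensor by $\delta\hat U_0/\delta g^a=i\hat\Theta_a\hat U_0$, and let $\hat S^{\rm mat}_{ab}$ be the two-graviton matter vertex. Then

$$
\hat U_1\hat U_0^{-1}=-\tfrac i2D^{ab}\,{\rm T}(\hat\Theta_a\hat\Theta_b)-\tfrac12D^{ab}\hat S^{\rm mat}_{ab}-i\,\hat\Theta_a\mathbb D^{aI}\Gamma_I+w, \tag{4.7}
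$$

where $\Gamma_I=-i\,\delta\ln\Delta/\delta z^I-\frac i2\mathbb D^{JK}\partial_I\partial_J\partial_Kh$ is the one-loop tadpole. The c-number $w$ collects the two-loop vacuum graphs and $-i\int W dt$.

Appendix A proves that, order by order, these diagrams satisfy the Ward identities

$$
\Omega\,\mathbb K=\mathbb K\,\Omega,\qquad \partial_s\mathbb K=-i(\Omega\,\mathbb Y+\mathbb Y\,\Omega). \tag{4.8}
$$

Operators on the left act on $u_+$, and operators on the right act on $u_-$ by transposition. In the second identity, $s$ parametrizes any smooth family of gauge data $(N,X,\sigma)$ for which the boundary value problem stays nondegenerate. The series $\mathbb Y$ has one insertion of $\partial_s\Phi$ and lowers the ghost degree by one.

## 5. The two-point solution

The boundary operations satisfy

$$
\lambda\,\Omega=\Omega_0\lambda,\qquad \Omega\,\iota=0,\qquad \Omega\,b_\mu\iota=\iota\,\hat T_\mu^\dagger,\qquad \hat T^\dagger_\mu\equiv\hat T_\mu-iU^\nu_{\mu\nu}. \tag{5.1}
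$$

The first holds because each term of $\eta^\mu\pi_\mu$ has a factor that $\lambda$ sets to zero. The second holds because $\pi_-=0$ and the ghost state has maximal degree in $c$. The third follows from the second and from (2.2). Combining (5.1) with (4.8), we obtain

$$
\Omega_0\Xi=0,\qquad \Xi\,\hat T^\dagger_\mu=\Omega_0(\lambda\mathbb K\,b_\mu\iota),\qquad \partial_s\Xi=-i\,\Omega_0(\lambda\mathbb Y\iota). \tag{5.2}
$$

*For arbitrary Killing vectors, the diagrams therefore sum to a BRST cocycle of ghost number $k$, whose class is gauge independent.* The two expressions in parentheses have degree $k-1$, so they vanish for $k=0$. In that case (5.2) already says that $\tilde K$ solves the constraints at both ends.

Suppose now that $\mathfrak k$ is the Lie algebra of a compact connected group $G$ of spatial diffeomorphisms. In condensed notation this means the following. The $U^\lambda_{A\nu}$ are constant, $U^\alpha_{AB}=0$, and the $L_A$ generate a representation $R(e^\theta)=e^{-i\theta^AL_A}$ of $G$. This representation acts linearly on $q$ and on the ghosts, and by $q$-independent operators $\hat R^{\rm mat}$ on matter. A closed Friedmann universe with a rolling background scalar, included among the $q^i$, is the model case.

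Let $\Pi=\int_Gd\gamma\,R(\gamma)$, with normalized Haar measure. Then $\Pi L_A=0$ and $[\Pi,\Omega_0]=0$. The two-point solution is

$$
K(q_+,q_-)=\Pi\tilde K=\int_Gd\gamma\;\hat R^{\rm mat}(\gamma)\,\tilde K(\gamma^{-1}q_+,q_-). \tag{5.3}
$$

It is defined for $q_+$ in an invariant neighbourhood of $\bar q_+$ and for $q_-$ near $\bar q_-$.

To verify the constraints, choose a basis of $\mathfrak k$ in which $U^C_{AB}$ is totally antisymmetric. Moving $\Omega_0$ through $\mathsf b$ replaces each $b_A$ in turn by $L_A$. Next move this $L_A$ to the left, using $[L_A,b_B]=iU^C_{AB}b_C$. The product already contains every $b_C$ with $C\neq A,B$, so a commutator term could survive only for $C=A$ or $C=B$. These structure constants vanish. Once $L_A$ stands on the left, it is annihilated by $\Pi$. Hence

$$
\Omega_0\,\Pi\,\mathsf b=(-1)^k\,\Pi\,\mathsf b\,\Omega_0 . \tag{5.4}
$$

Apply $\Pi\mathsf b$ to (5.2). Since $\mathsf b$ annihilates everything of degree $k-1$, we arrive at the main result:

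$$
\boxed{\ \hat T_\mu K=0,\qquad K\hat T_\mu^\dagger=0,\qquad \partial_sK=0\quad\text{to all orders.}\ } \tag{5.5}
$$

The precise meaning is this. *If (4.6) is truncated after $\epsilon^L$ and inserted in (5.3), the three left-hand sides are $O(\epsilon^L)$. The bound is uniform on compact sets of $(q_+,q_-)$, including the symmetric metrics.* Indeed, (5.2) are identities between series with smooth coefficients, $\Omega_0$ lowers the order in $\epsilon$ by at most one, and $G$ is compact.

Gauge independence includes independence of the choice of the $y^A$, since a change of these coordinates is a change of $(N,X,\sigma)$.

## 6. Recovery of the ordinary expansion

For $k=0$ the trajectory is an extremal, by (2.7) and (b). Appendix B shows that $P$ is then the generalized Van Vleck prefactor, Eq. (3.23) of [3]. This agrees with the one-loop result of [12]. So (4.6) has exactly the form of the ansatz of [3], with all coefficients now determined. We denote this series by $K^{\rm reg}$.

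For $k>0$, the phase in (5.3) is stationary in $\gamma$ when $H_A(t_+)=0$. Apply (2.7) to ghost solutions with $c(t_-)=0$ and $c^\alpha(t_+)=0$, for which $\eta^A(t_+)$ is arbitrary. This gives $\pi(t_+)=0$, and then (b) gives $H=0$. The stationary points are therefore true extremals.

Appendix C proves the following matching property. *If the problem (3.1) is nondegenerate on such an extremal, the stationary point is nondegenerate, and its contribution to (5.3) is a constant multiple of $K^{\rm reg}$ to all orders.* The integral (5.3) is thus a uniform continuation of the ordinary expansion to the symmetric metrics.

A solvable model shows what is gained. Take $q=(\tau,\mathbf x)$ with $\mathbf x\in\mathbb R^2$, and

$$
\hat T_\perp=\frac{-\hat p_\tau^2+\hat{\mathbf p}^2+1}{2\epsilon}+\hat E,\qquad
\hat T_1=\frac{x^1\hat p_2-x^2\hat p_1}{\epsilon}+\hat J .
$$

Here $\hat E$ and $\hat J$ commute, and $\hat J$ has integer spectrum. The background $\mathbf x=0$ has $G=U(1)$. In the gauge $N=y$, $X=\sigma=0$, the series $\tilde K$ is the stationary phase expansion of $\int dN\,e^{-iN\hat T_\perp}$. On an eigenspace with eigenvalues $E,j$, Eq. (5.3) becomes

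$$
K\propto e^{-ij\phi}\int\frac{dN}{N^{3/2}}\,
\exp\Big[\frac{i(r_+^2+r_-^2-(\tau_+-\tau_-)^2)}{2\epsilon N}-\frac{iN}{2\epsilon}-iNE\Big]\,
J_j\Big(\frac{r_+r_-}{\epsilon N}\Big), \tag{6.1}
$$

where $r_\pm=|\mathbf x_\pm|$ and $\phi$ is the relative angle.

The ordinary expansion replaces $J_j$ by its Hankel series. Up to a phase, its $l$-th term has relative size

$$
\Big(\frac{\epsilon N}{r_+r_-}\Big)^l\ \frac1{8^l\,l!}\prod_{s=1}^l\big[4j^2-(2s-1)^2\big].
$$

This never vanishes for integer $j$, so each order is more singular at $r_+r_-=0$ than the one before. Expression (6.1) is regular there, and $J_j(0)=\delta_{j0}$ selects the singlets.

## 7. Linearization stability

Put $q_\pm=\bar q_\pm+\kappa x_\pm$. Taylor expansion of (4.6) gives

$$
\tilde K=C\,e^{i(\bar p_+x_+-\bar p_-x_-)/\kappa}\,e^{iS^{(2)}(x_+,x_-)}\Big[\hat U_0+\sum_{j\ge1}\kappa^j\hat Q_j(x_+,x_-)\Big], \tag{7.1}
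$$

with $C\ne0$ and polynomials $\hat Q_j$.

The function $S^{(2)}$ obeys the linearized constraints, $\nabla^i_\mu(S_{++})_{ij}+\partial_jH_\mu=0$. The linearized quantum constraints are therefore solved precisely by

$$
\Psi_0(x)=e^{\frac i2xS_{++}x}\,\varphi(x),\qquad \varphi\ \text{constant along }V . \tag{7.2}
$$

We take $\varphi$ to be a Schwartz function on $\mathbb R^n/V$ with values in the matter space. Let $\mathcal F$ be the span of polynomials times such $\Psi_0$. The group $G$ fixes $(\bar q_+,\bar p_+)$, and so it preserves the linearized constraints. It can then change $S_{++}$ only by a quadratic form on $\mathbb R^n/V$, so it preserves $\mathcal F$.

Call $\Psi=e^{i\bar p_+x/\kappa}\sum_j\kappa^j\Psi_j$, with $\Psi_j\in\mathcal F$, a perturbative state. Then:

*A function $\Psi_0\in\mathcal F$ is the leading term of a perturbative solution of all the constraints if and only if it solves the linearized constraints and is $G$-invariant.*

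Necessity is Moncrief's condition [15]. The order $\kappa^{-1}$ of the constraints gives (7.2), and the $\hat T_A$ generate the action of $G$.

For sufficiency, integrate (7.1) against $e^{i\bar p_-x_-/\kappa}f(x_-)$, with $f$ a Schwartz function. Each coefficient is a sum of terms of the form $e^{\frac i2x_+S_{++}x_+}$ times a polynomial times a Fourier transform evaluated at $S_{-+}x_+$. By (3.4) it lies in $\mathcal F$. By (3.4) and Fourier inversion, $f$ can be chosen to make the leading coefficient any prescribed function (7.2). Now apply $\Pi$. This leaves an invariant $\Psi_0$ unchanged, and the result solves all constraints by (5.5).

Given any perturbative solution, we may subtract the solution just constructed from its leading term, divide by $\kappa$ and repeat. The perturbative solutions are thus in linear bijection with power series in $\kappa$ whose coefficients are singlets of the linearized theory. No further condition appears at any order.

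The singlet condition applies to gravitons and matter together. A charged matter state is allowed when the gravitons carry the opposite charge.

## 8. Effective Hamiltonian and back reaction

We now let $q_+$ move along an extremal, $\dot q_+^i=N^\mu\nabla_\mu^i$, and derive the Schrödinger equation. For $k>0$, take the background, the end points $q_\pm$ and the $N^\mu$ to be $G$-invariant. Choose the gauge data, including the surface $y^A=0$, equivariantly. Then $\hat U$ commutes with $\hat R^{\rm mat}$, and at these end points

$$
K=P\,e^{iS/\epsilon}\,\hat\Pi\,\hat U ,
$$

where $\hat\Pi$ projects on matter singlets. For $k=0$ we put $\hat\Pi=1$.

The operator $N^\mu\hat T_\mu$ commutes with $\Pi$. At an invariant $q_+$, Eq. (5.5) therefore gives $\hat\Pi\,N^\mu\hat T_\mu\tilde K=0$.

Let $-\frac\epsilon2\Box$ be the part of $N^\mu\hat T_\mu$ proportional to $\epsilon$. In the ordering of [3], $\Box=\mathcal G^{ij}\mathcal D_i\mathcal D_j$, with $\mathcal G^{ij}=N^\mu\partial^2H_\mu/\partial p_i\partial p_j$. Inserting (4.6) produces Hamilton–Jacobi and continuity terms. These are c-numbers, and they vanish by the same equation for the theory without matter. What remains is

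$$
i\,\partial_t(\hat\Pi\hat U)=\hat H^{\rm eff}\,\hat\Pi\hat U,\qquad
\hat H^{\rm eff}=\hat\Pi\Big[N^\mu\hat H_\mu^{\rm mat}-\frac\epsilon2P^{-1}\Box(P\hat U)\,\hat U^{-1}\Big]\hat\Pi . \tag{8.1}
$$

Since $\hat U$ is given by (4.5), this is an explicit formula at every order. The term of order $\epsilon^{l+1}$ comes from the graphs of order at most $l$, and all terms are finite on the symmetric background.

For $k=0$, replacing $\hat U$ by $\hat U_0$ gives Eq. (4.11) of [3], which is evaluated there as their main result (8.1). Equation (4.7) above is therefore an integrated form of their corrected Schrödinger equation.

It remains to extend the decomposition of the back reaction, Eqs. (8.13) and (8.14) of [3]. Put

$$
\hat\rho_i=\int dt\,\frac{\partial g^a(t)}{\partial q_+^i}\,\hat\Theta_a(t),
$$

where $g^a(t)$ solves (3.2). The part of the first correction that is bilinear in the stress tensor is $\frac\epsilon2\mathcal G^{ij}\,{\rm T}(\hat\rho_i\hat\rho_j)$.

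Suppose that $\mathcal G^{ij}$ is invertible. The matrix $N_{\mu\nu}=\nabla^i_\mu\mathcal G_{ij}\nabla_\nu^j$ annihilates $\mathfrak k$. Assume that it has no other null vectors, and let $N^{\alpha\beta}$ be the inverse of $N_{\alpha\beta}$. Then

$$
\mathcal G^{ij}=\mathcal G^{ij}_{\rm T}+\nabla^i_\alpha N^{\alpha\beta}\nabla^j_\beta \tag{8.2}
$$

defines the transverse part $\mathcal G_{\rm T}$.

The variation $\delta q_+=\nabla_\alpha f^\alpha$ induces the gauge transformation with $c(t_-)=0$, $c^\alpha(t_+)=f^\alpha$ and $\eta^A(t_+)=0$. Its Killing components are then fixed, say $c^A(t_+)=\beta^A_\alpha f^\alpha$. The order $\epsilon^0$ of the closure relation is the conservation law

$$
\delta g^a\,\hat\Theta_a=-\frac{d\hat a}{dt},\qquad \hat a(t)=c^\mu\hat H^{\rm mat}_\mu(t),
$$

for the Heisenberg operators. Hence

$$
\nabla^i_\alpha\hat\rho_i=-\hat H_\alpha^{\rm mat}-\beta_\alpha^A\hat H^{\rm mat}_A . \tag{8.3}
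$$

For two such variations, doing one time integration gives

$$
{\rm T}\Big(\int\dot{\hat a}\,dt\int\dot{\hat a}'dt\Big)=\tfrac12\{\hat a,\hat a'\}(t_+)+\tfrac12\int\big([\dot{\hat a},\hat a']+[\dot{\hat a}',\hat a]\big)dt .
$$

The charges $\hat H_A^{\rm mat}$ drop out of the anticommutator between the projectors $\hat\Pi$. Up to the displayed equal-time commutators, the bilinear back reaction on singlets is therefore

$$
\hat\Pi\Big[\frac1{2m_P^2}\,\mathcal G_{\rm T}^{ij}\,{\rm T}(\hat\rho_i\hat\rho_j)+\frac1{2m_P^2}\,N^{\alpha\beta}\hat H^{\rm mat}_\alpha\hat H^{\rm mat}_\beta\Big]\hat\Pi . \tag{8.4}
$$

The local term of [2, 3] thus survives on symmetric backgrounds, with the thin-sandwich operator inverted modulo Killing vectors. The nonlocal term is built from the propagator with the conditions (3.2).

## 9. Summary and Outlook

The diagram series (4.5), averaged as in (5.3), solves the full set of Wheeler–DeWitt constraints to all orders and does not depend on the gauge. On regular backgrounds it extends the result of [3] from the first correction to every order. On backgrounds with compact spatial isometry groups, where the earlier diagrams do not exist, it gives a uniform expansion, the sufficiency of the linearization stability conditions, and the effective Hamiltonian (8.1).

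Three questions remain open. First, the field theory requires a regularization that preserves $\Omega_0^2=0$, which we have assumed and not constructed. Second, for Killing vectors that do not generate a compact spatial group, such as the de Sitter boosts, we have obtained the cocycle (5.2) but not a solution of the Dirac constraints. That step needs a group average whose convergence at each order we have not proved. Third, nothing is claimed here about convergence of the series or about unitarity.

## Appendix A. Ward identities

Vary the boundary data $u_\pm$ and the gauge parameter $s$. Let $\delta z(t)$ be the change of the trajectory, and let $\delta\mathcal H$ and $\delta h$ be the changes of the Hamiltonians at fixed $z$. In any linear canonical coordinates $(u,v)$, put $\ell(t)=\delta u\,\hat\zeta_v-\delta v\,\hat\zeta_u$. This operator generates translations of $\hat\zeta$, so for a fixed operator $F$,

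$$
\delta F_z=i\kappa^{-1}[\ell,F_z]. \tag{A.1}
$$

The linearized Hamilton equations read $\dot\ell=(\delta z^I\partial_I\partial_Jh+\partial_J\delta h)\hat\zeta^J$. Varying (4.1) therefore gives

$$
\delta\mathcal H^z=-\kappa^{-1}\big(\dot\ell+i[\mathcal H^z,\ell]\big)+(\delta\mathcal H)_z-\epsilon^{-1}\delta h .
$$

In Duhamel's formula the first term is a total time derivative. Hence

$$
\delta\mathbb U=i\kappa^{-1}(\ell_+\mathbb U-\mathbb U\ell_-)-i\int dt\,\mathbb U(t_+,t)\big[(\delta\mathcal H)_z-\epsilon^{-1}\delta h\big]\mathbb U(t,t_-). \tag{A.2}
$$

First keep $s$ fixed. Let $\mathbb V$ be $\mathbb U$ with any insertions $F_{z(t)}$. By (A.1) and (A.2), $\delta\mathbb V=i\kappa^{-1}(\ell_+\mathbb V-\mathbb V\ell_-)$. The components $\hat\zeta_u$ vanish on the boundary states, and $\partial\mathcal S/\partial u_+=v_+$. Thus

$$
-i\epsilon\frac\partial{\partial u_+}[\![\mathbb V]\!]=[\![(v_++\kappa\hat\zeta_v)\mathbb V]\!].
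$$

Likewise $f(u_+)[\![\mathbb V]\!]=[\![f_{z_+}\mathbb V]\!]$ for any function $f$. The same reasoning applies at $t_-$. By induction, for every differential operator $F$ in the boundary variables,

$$
F\,[\![\mathbb V]\!]=[\![F_{z_+}\mathbb V]\!],\qquad [\![\mathbb V]\!]\,F=[\![\mathbb VF_{z_-}]\!]. \tag{A.3}
$$

This applies to $\Omega$, which is polynomial in $p,\pi$ and independent of $y$. Applied to polynomials in $\hat v$, it also gives the identity of Taylor series

$$
\mathbb K(u_++\kappa\xi,u_-)=e^{i\mathcal S/\epsilon+iv_+\xi/\kappa}\,\mathbb U(\xi,0). \tag{A.4}
$$

Next use (A.1) with $\delta z=\dot z$, for which $\ell=\partial_Ih\,\hat\zeta^I$. It gives

$$
\frac d{dt}\Omega_{z(t)}+i[\mathcal H^z,\Omega_{z(t)}]=i[\mathcal H_z,\Omega_z]=i\big([\mathcal H,\Omega]\big)_z=0 .
$$

Therefore $\Omega_{z(t)}\mathbb U(t,t')=\mathbb U(t,t')\Omega_{z(t')}$. Together with (A.3), this proves the first identity in (4.8).

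Finally, vary $s$ at fixed $u_\pm$. Then $\ell_\pm$ vanish on the boundary states. The term $\epsilon^{-1}\delta h$ in (A.2) cancels against the variation of the phase, since $\delta\mathcal S=-\int\delta h\,dt$. Insert $\partial_s\mathcal H=\{\Omega,\partial_s\Phi\}$, move $\Omega$ to the end points and use (A.3). The result is the second identity in (4.8), with

$$
\mathbb Y=\Big[\!\!\Big[\int dt\,\mathbb U(t_+,t)(\partial_s\Phi)_{z(t)}\mathbb U(t,t_-)\Big]\!\!\Big].
$$

## Appendix B. The one-loop prefactor

Let $k=0$. On an extremal the Van Vleck matrix is

$$
\mathcal S_{u_+u_-}=\begin{pmatrix}S_{ij'}&\partial y_-/\partial q_+^i\\-\partial y_+/\partial q_-^j&*\end{pmatrix}.
$$

The block $S_{ij'}$ is annihilated by the generators $\nabla_+$ on the left and $\nabla_-$ on the right. Complete $\nabla_\pm$ to bases of unit volume, and let $P_0^2$ be the determinant of $S_{ij'}$ on the complementary vectors. Evaluating Eq. (3.23) of [3] in these bases shows that $P_0$ is the prefactor of that paper. In the same bases the matrix is block triangular after a permutation, so

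$$
|\det\mathcal S_{u_+u_-}|=|P_0|^2\,\Big|\det\Big(\nabla_+\frac{\partial y_-}{\partial q_+}\Big)\det\Big(\nabla_-\frac{\partial y_+}{\partial q_-}\Big)\Big| .
$$

A displacement of an end point along a generator induces the variation (2.8). The first matrix on the right is therefore the map $c(t_+)\mapsto\eta(t_-)$ at $c(t_-)=0$, which is $\mathsf B^{-1}$. The second is the map $c(t_-)\mapsto\eta(t_+)$ at $c(t_+)=0$. By the identity for complementary minors its determinant is $\pm\det\mathsf M/\det\mathsf B$. The product of the two determinants is $\pm\Delta^{-2}$, by (4.4). Hence $P=P_0$ up to a constant phase.

## Appendix C. Stationary points of the group average

We use a localization argument of the type introduced in [23]. All integrals in this appendix denote stationary phase expansions [24]. Such expansions annihilate total derivatives and may be performed in stages.

Translate the stationary point to $\gamma=1$. Both boundary value problems are nondegenerate there, so we may also form $\mathbb K$ with $u_+=(q,\pi)$. Apply $\iota$, set $\pi_\alpha=0$ and take the coefficient of $\eta^{k+1}\cdots\eta^m$. The result $\Psi(q,c;\pi_A,\eta^A)$ has total ghost degree $k$, and by (4.8) it obeys

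$$
(\Omega_0+\epsilon^{-1}\eta^A\pi_A)\Psi=0 .
$$

Its coefficient of $\eta^1\cdots\eta^k$ at $\pi_A=0$ is $K^{\rm reg}$. By (A.4), the two versions of $\mathbb K$ come from kernels of one operator $\mathbb U$ in representations related by a Fourier transform. Hence $\Xi\propto\int d^k\pi\,\Psi|_{\eta=0}$.

Put $\gamma=e^\theta$ and $R^{-1}dR=-i\vartheta^AL_A$. In $\Psi$ set $c^\alpha=0$ and $c^A=-i\vartheta^A$, and apply $R(\gamma)$ to $q$ and to matter. Call the result $\omega$. By the Maurer–Cartan equation, this substitution turns $\Omega_0$ into the exterior derivative in $\theta$. For each fixed $\pi$, therefore,

$$
e^{i\pi_Ay^A/\epsilon}\,\omega\big|_{\eta=i\,dy}
$$

is a closed $k$-form in $(\theta,y)$. Integrate it over the plane $y=s\theta$ and over $\pi$, and call the result $I(s)$. Then $I(0)$ is proportional to the contribution of the stationary point to (5.3).

The phase is $\varphi(\theta,\pi)+s\pi_A\theta^A$, where $\varphi$ is the phase of $\omega$. For $\pi=0$ the trajectory is an extremal, so $\varphi(\theta,0)$ is constant. Also $\partial_\pi\varphi(0,0)=-y(t_+)=0$. The origin is thus stationary for every $s$, with Hessian

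$$
\begin{pmatrix}0&Y+s\\ (Y+s)^T&*\end{pmatrix},\qquad Y=\partial_\theta\partial_\pi\varphi .
$$

Up to sign and transposition, $Y$ is the map $c^A(t_+)\mapsto\eta^A(t_+)$ on ghost solutions with $c(t_-)=0$ and $c^\alpha(t_+)=0$. It is invertible because the ghost problem (3.2) is nondegenerate. So the Hessian is nondegenerate at $s=0$ and for all but finitely many $s$, and its signature is zero.

Each coefficient in the expansion of $I(s)$ is consequently ${\rm sgn}\det(Y+s)$ times a rational function of $s$. Because the form is closed, $dI/ds$ is the integral of a total derivative and vanishes wherever it is defined. The rational functions are therefore constant.

To evaluate them, substitute $\theta=\theta'/s$ and let $s\to+\infty$. Only the term of degree $k$ in $\eta$ survives, and the integral over $\theta'$ sets $\pi=0$. Thus

$$
I(0)={\rm sgn}(\det Y)\,(2\pi i\epsilon)^k\,K^{\rm reg},
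$$

which is the matching property of Section 6.
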